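# Zero-dimensional models at all measures of positive entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downarowicz, Jin, Lusky and Qiao asked whether every aperiodic topological system has a zero-dimensional model with the same simplex of invariant measures and isomorphic corresponding measures. We construct, for every aperiodic system, a Cantor minimal system with the same simplex in which corresponding ergodic measures are isomorphic whenever their entropy is positive. This answers the question for all systems without zero-entropy measures, and for all infinite minimal systems whose zero-entropy ergodic measures form a σ-compact set. No assumption is made on the simplex or on the mean dimension.

## 1. Introduction

A *system* is a homeomorphism $T$ of a compact metric space $X$. Write $M(X)$ for its simplex of invariant measures and $E_0(X)$ for its set of ergodic measures of entropy zero. A system $Y$ is a *model* of $X$ if there is an affine homeomorphism $\varphi:M(X)\to M(Y)$ with $\varphi(\mu)\cong\mu$ for every ergodic $\mu$. Here $\cong$ is isomorphism of measure-preserving systems. In the language of [DJLQ], the two natural assignments are equivalent. The central question of that paper is:

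> (∗) Does every aperiodic system have a zero-dimensional model?

**Previous results.** The answer is yes if $X$ has the *small boundary property* (SBP), that is, a base of open sets whose boundaries are null for all invariant measures [BD]. This covers infinite minimal systems of mean dimension zero [L], and those whose ergodic measures form a compact set [EN].

The answer is also yes if the ergodic measures form a countable set [KO], or a zero-dimensional σ-compact set [DJLQ]. Lemma 6.1 below shows that these systems have the SBP too. So, to my knowledge, all previous positive answers concern systems with the SBP.

For general systems, Downarowicz and Huczek [DH] constructed a zero-dimensional extension preserving the simplex and the entropy of each measure. Their theorem does not control isomorphism types.

**New results.**

**Theorem A.** *For every aperiodic system $X$ there are a Cantor minimal system $Y$ and an affine homeomorphism $\varphi:M(X)\to M(Y)$ such that $\varphi(\mu)\cong\mu$ for every ergodic $\mu$ of positive (possibly infinite) entropy, and for every $\mu$ in a dense $G_\delta$ subset of $E_0(X)$. For the remaining ergodic $\mu$, the measure $\varphi(\mu)$ is a zero-entropy extension of $\mu$.*

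**Theorem B.** *An aperiodic system $X$ has a Cantor minimal model in each of the following cases:*

1. *every invariant measure has positive entropy;*
2. *$E_0(X)$ is σ-compact and zero-dimensional, for instance countable;*
3. *$E_0(X)$ is σ-compact and $X$ has an infinite minimal factor.*

For example, let $W$ be a strictly ergodic subshift of positive entropy, however small. Then $X\times W$ has a Cantor minimal model for *every* system $X$. The system $[0,1]^{\mathbb Z}\times W$ has positive mean dimension, so it fails the SBP [LW]. This supplies examples beyond the SBP, whose absence is noted in [DJLQ, §5]. It also shows that mean dimension is not an invariant of the natural assignment.

Both theorems follow from a lifting theorem. Call $\mathcal S\subset M(X)$ *small* if $X$ has a base of open sets whose boundaries are null for all $\mu\in\mathcal S$.

**Theorem C.** *For every system $X$ there are a zero-dimensional system $(\Omega,S)$ and a continuous affine map $\mu\mapsto\nu^\mu$ from $M(X)$ to $M(X\times\Omega)$ with the following properties.*

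1. *The first marginal of $\nu^\mu$ is $\mu$. There is a Borel map $\pi$, independent of $\mu$, such that $x=\pi(y)$ for $\nu^\mu$-almost every $(x,y)$.*
2. *If $\mu$ is ergodic, then $\nu^\mu$ is ergodic and has relative entropy zero over $\mu$.*
3. *If $\mu$ is ergodic and has positive entropy, then $\nu^\mu\cong\mu$.*

*If $X$ is aperiodic and a small σ-compact set $\mathcal S\subset E_0(X)$ is given, one can also arrange:*

4. *For $\mu\in\mathcal S$, the projection to $X$ is an isomorphism from $\nu^\mu$ to $\mu$.*

I do not settle (∗) in full. It remains open, for instance, for the product of $[0,1]^{\mathbb Z}$ with an odometer. Section 7 shows that the entropy hypothesis in Theorem C(3) cannot be removed.

**Method.** The isomorphism in C(3) need not be the projection. We add randomness of zero relative entropy in order to discretize $X$, and prove that every measure of positive entropy absorbs it.

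The inspiration is the theorem of Austin, Glasner, Thouvenot and Weiss [AGTW] that a *fixed* ergodic system of positive entropy is isomorphic to its generic extension. We need one construction that works for all measures at once and is continuous in the measure. We obtain it from a hierarchy of random codes with an extractor property in the spirit of [NZ]. The main difficulty is to stop errors from accumulating over infinitely many scales. Section 5 does this with an entropy–transport inequality that tensorizes without loss.

## 2. Results used

**Realization** [D2, Theorem 4.1], [D1]. Let $\Omega$ be a zero-dimensional system and $K\subset M(\Omega)$ a nonempty compact convex set whose extreme points are ergodic and aperiodic. Then there are a Cantor minimal system $Y$ and an affine homeomorphism $K\to M(Y)$ under which corresponding measures are isomorphic.

**Splitting.** By Austin's weak Pinsker theorem [A] and Ornstein's isomorphism theorem [O], every ergodic system of positive entropy is a product $\mathbf Z\times\mathbf B$, with $\mathbf B$ a nontrivial Bernoulli shift on two symbols.

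**Relative Ornstein theory** ([T]; see also [K] and [AGTW], in particular for bases of infinite entropy). Fix an ergodic system $\mathbf Z$. A finite-valued process, ergodically joined with $\mathbf Z$, is *Bernoulli over $\mathbf Z$* if the system they generate is isomorphic over $\mathbf Z$ to $\mathbf Z\times\mathbf B$ for some possibly trivial Bernoulli shift $\mathbf B$. The *relative $\bar d$-distance* between two processes is the infimum of their probability of disagreement at time $0$, over all joinings that identify the two copies of $\mathbf Z$.

- (T1) If $\mathbf B$ is Bernoulli, every finite-valued factor process of $\mathbf Z\times\mathbf B$ is Bernoulli over $\mathbf Z$.
- (T2) Being Bernoulli over $\mathbf Z$ is preserved by relative $\bar d$-limits.
- (T3) An ergodic extension of $\mathbf Z$ of finite relative entropy, generated by an increasing sequence of such processes, is isomorphic over $\mathbf Z$ to $\mathbf Z\times\mathbf B$ for some Bernoulli shift $\mathbf B$.

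Logarithms are natural, intervals of time are subsets of $\mathbb Z$, and $\mathrm{Av}_n$ denotes the ergodic average of length $n$.

## 3. The construction

Write $\mathcal S=\bigcup_k F_k$ with $F_k$ compact and increasing. We allow $\mathcal S=\emptyset$, and in that case aperiodicity is not used.

### Levels

*Level $k\ge1$* will consist of:

- positive integers $G_k\le N_k$ and a finite set $\Lambda_k$ of symbols;
- for each $\sigma\in\Lambda_k$, a nonempty compact set $K_\sigma\subset X$ and a continuous function $p_\sigma\geq0$, with $\operatorname{supp}p_\sigma\subset\operatorname{int}K_\sigma$ and $\sum_\sigma p_\sigma\le1$;
- for each $\sigma\in\Lambda_k$, an array $w_\sigma$ with rows $1,\dots,k-1$ and columns $[0,N_k)$.

Entries in row $i$ belong to $\Lambda_i\cup\{*\}$, where $*$ is a blank. We put $\Omega=\prod_k(\Lambda_k\cup\{*\})^{\mathbb Z}$, with the horizontal shift $S$.

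Given $x\in X$ and an interval $I$, finite or equal to $\mathbb Z$, the *level-$k$ procedure* produces a random array on $I$:

1. Independently for each $n\in I$, make $n$ a *candidate* with symbol $\sigma$ with probability $p_\sigma(T^nx)$.
2. A candidate $n$ is a *mark* if $[n-G_k,n)$ lies in $I$ and contains no candidate.
3. The *segment* of a mark $n$ is the longest subinterval of $I$ that starts at $n$, has length at most $N_k$, and contains no other mark.
4. For each mark, write its symbol $\sigma$ in row $k$ at the mark, and write the initial part of $w_\sigma$ on its segment. Leave everything else blank.

Denote the resulting law by $P_k^I(x)$, and put $P_k=P_k^{\mathbb Z}$. For $\mu\in M(X)$ define the invariant measure
$$\nu_k=\nu_k^\mu=\int\delta_x\otimes P_k(x)\,d\mu(x).$$
It depends continuously and affinely on $\mu$.

Put $n_k=N_k+G_k$ and $n_0=1$. Column $n$ depends only on the candidates in $(n-n_k,n]$, and does so in the same way for every $I$ containing that window. The restriction of $P_k^I$ to an initial subinterval $I'$ is $P_k^{I'}$. A finite interval $I$ has at most $|I|/G_k$ marks, and at most $(1+G_k)^{|I|/G_k}$ possible sets of marks.

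A *test function* is a continuous $f:X\times\Omega\to[0,1]$ that depends on only finitely many entries of the array.

**Proposition 3.1.** *Suppose the levels below $k$ are given, together with a finite set $\mathcal F_{k-1}$ of test functions involving only rows below $k$. There is a level $k$ with the following properties.*

- **(L1)** *$\operatorname{diam}T^iK_\sigma\le2^{-k}$ for $0\le i<N_k$. Each point lies in at most $M_k$ of the sets $K_\sigma$, where $\log(1+G_kN_kM_k)\le2^{-k}G_k$.*
- **(L2)** *If $k>1$, each $w_\sigma$ is an outcome of the level-$(k-1)$ procedure on $[0,N_k)$. If that outcome has a mark $i$ with symbol $\tau$, then $T^iK_\sigma\subset K_\tau$.*
- **(L3)** *For every $\mu$, the window $(-n_{k-1},0]$ lies in a single segment with $\nu_k$-probability at least $1-2^{-k}$.*
- **(L4)** *If $k>1$, then $|\nu_k(f)-\nu_{k-1}(f)|\le2^{-k}$ for all $f\in\mathcal F_{k-1}$ and all $\mu$.*
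- **(L5)** *For $\mu\in F_k$, column $0$ is $P_k(x)$-almost surely constant for all $x$ outside a set of $\mu$-measure at most $2^{-k}$.*
- **(L6)** *$\Lambda_k=(A_k\times\{1,\dots,R_k\})\sqcup\Lambda_k^*$, where $\log(1+|\Lambda_k^*|)\le2^{-k}G_k$. Neither $p_{(a,s)}$ nor $K_{(a,s)}=:K_a$ depends on $s$. If $k>1$, then for every set $J$ of positions in the $(k-1)\times N_k$ rectangle and every set $E$ of patterns on $J$, all but at most $|E|$ elements $a\in A_k$ satisfy*
$$\left|\frac{\#\{s:w_{(a,s)}|_J\in E\}}{R_k}-P_{k-1}^{[0,N_k)}(x)\{y:y|_J\in E\}\right|\le\frac3{N_k}\qquad\text{for all }x\in K_a.$$

We call $a$ the *name* of the symbol $(a,s)$. Symbols in $\Lambda_k^*$ are *special*, and each is its own name. Special symbols are needed only for Theorem C(4).

**Proof.** Put $\epsilon=2^{-k}/6$. For $f\in\mathcal F_{k-1}$ let $\bar f(x)=\int f(x,\cdot)\,dP_{k-1}(x)$, a continuous function. (For $k=1$, ignore all references to level $k-1$.) Choose $0<\eta\le2^{-k}$ such that:

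- the closed $\eta$-neighbourhood of $\operatorname{supp}p_\tau$ lies in $K_\tau$ for all $\tau\in\Lambda_{k-1}$;
- all the functions $f(\cdot,y)$ and $\bar f$ vary by at most $\epsilon$ on sets of diameter at most $\eta$.

Fix an integer $h$ with $(4/5)^{\lfloor h/80\rfloor}<\epsilon$. We take $G=G_k$ large, and set
$$L=10G,\qquad N=N_k=hG,\qquad R=R_k=N^4.$$
Asymptotic notation refers to $G\to\infty$.

*Step 1: ordinary names.* Choose a continuous $\Phi:X\to[0,1]^D$, independent of $G$, whose fibres have diameter less than $\eta$ and whose coordinates include all $p_\tau$, $\tau\in\Lambda_{k-1}$. Put $d=DN$ and $u=N^{-3}/(3(d+1))$. For $0\le m\le d$ let
$$C_m=N^{-3}\Big(\mathbb Z+\frac m{d+1}\Big).$$
The points of $\mathbb R^d$ all of whose coordinates are at distance at least $u$ from $C_m$ form a disjoint union of closed cubes of side less than $N^{-3}$. A real number is within $u$ of at most one $C_m$. Hence the interiors of the cubes in these $d+1$ families cover $\mathbb R^d$. This is the classical Kolmogorov–Ostrand cover.

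Let $K_a$, $a\in A_k$, be the nonempty preimages of the cubes under $(\Phi\circ T^i)_{0\le i<N}$. Each point lies in at most $d+1$ of them, and $\log|A_k|=O(N\log N)$. For large $G$ we have $\operatorname{diam}T^iK_a\le\eta$ for $0\le i<N$. Coupling the candidates position by position gives
$$\big\|P_{k-1}^{[0,N)}(x)-P_{k-1}^{[0,N)}(x')\big\|_{\rm TV}\le ND\cdot N^{-3}\le 1/N\qquad(x,x'\in K_a).\tag{1}$$
Choose a continuous partition of unity $(\lambda_a)$ with $\operatorname{supp}\lambda_a\subset\operatorname{int}K_a$.

*Step 2: special names and probabilities.* If $\mathcal S=\emptyset$, put $\Lambda_k^*=B=\emptyset$ and $g=0$, and go directly to (2).

Otherwise call a set *regular* if its boundary is null for all measures in $\mathcal S$. Regular sets form an invariant algebra. Fix a finite regular partition $\mathcal Q$, independent of $G$, with cells of diameter less than $\eta$.

There is a regular set $B$ that every orbit visits with gaps in $[L,2L)$. This is Krieger's marker construction. Cover $X$ by finitely many regular open sets $U_i$ with $U_i\cap T^nU_i=\emptyset$ for $0<n<L$. Put $B_1=U_1$ and
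$$B_{i+1}=B_i\cup\Big(U_{i+1}\setminus\bigcup_{|n|<L}T^nB_i\Big),$$
and let $B$ be the last of these sets.

There is also a list of $e^{o(N)}$ $\mathcal Q$-words of length $N+4L$ whose total measure is at least $1-\epsilon$ for every $\mu\in F_k$. Indeed, $H_\mu(\mathcal Q^\ell)/\ell$ is continuous on $F_k$ and decreases to $0$. By Dini's theorem, given $\gamma>0$ it is uniformly at most $\gamma\epsilon$ for some $\ell$. Cut a word into $\ell$-blocks. By concavity of entropy and Markov's inequality, the empirical distribution of these blocks has entropy at most $\gamma\ell$ with probability at least $1-\epsilon$. There are at most $e^{(\gamma+o(1))(N+4L)}$ such words, and $\gamma$ is arbitrary.

Let $\Lambda_k^*$ consist of the length-$N$ subwords of the listed words. For $\sigma\in\Lambda_k^*$, let $Q_\sigma$ be the set of points of $B$ whose $\mathcal Q$-name on $[0,N)$ is $\sigma$. The closed set $\Delta=\bigcup_\sigma\partial Q_\sigma$ is null for all measures in $F_k$. By compactness and upper semicontinuity, there is $t>0$ with
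$$\mu\{\operatorname{dist}(\cdot,\Delta)\le3t\}<\epsilon/(4L)\qquad(\mu\in F_k).$$
Choose a continuous $\chi:X\to[0,1]$ that is $0$ where this distance is at most $2t$ and $1$ where it is at least $3t$. Put
$$K_\sigma=\{x\in Q_\sigma:\operatorname{dist}(x,\Delta)\ge t\},\qquad p_\sigma=\min(1,2\chi)1_{Q_\sigma},\qquad g=\chi\sum_\sigma1_{Q_\sigma}.$$
These functions are continuous, and these sets are compact and disjoint. Discard the symbols with $K_\sigma=\emptyset$. Finally, define
$$\psi=\min\Big(1,\min_{0\le i<2L}(2-2g\circ T^{-i})\Big),\qquad p_{(a,s)}=\big(1-\min(1,2g)\big)\frac{\psi\lambda_a}{LR}.\tag{2}$$

For large $G$, (L1) holds with $M_k=(d+1)R+1$, and so does the bound on $|\Lambda_k^*|$.

To check (L5), suppose that the name of $x$ on $[-4L,N)$ is listed, and that $\chi(T^{-i}x)=1$ for $0\le i<4L$. This fails with probability at most $2\epsilon$. Then $g=1$ at the last two visits $u_1<u_2\le0$ to $B$, and $\psi=0$ along $[u_1,0]$. So $u_2$ is surely a mark, its symbol is determined, and its segment contains $0$.

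*Step 3: marks are frequent.* For every $x$, there is a mark in $[G,4L)$ with probability at least $1/5$. There are two cases.

If $g(T^nx)\ge1/2$ for some $n$ in this interval, then $n$ is surely a candidate. The preceding $G$ times are not visits to $B$, so $n$ is a mark with probability at least $1-G/L=0.9$.

Otherwise $\psi=1$ along $[3L,4L)$. This interval contains at most one visit to $B$, so it contains $4G$ consecutive times with candidate probability exactly $1/L$. With probability at least $0.9(1-e^{-0.3})>1/5$, the first $G$ of these contain no candidate and the other $3G$ contain one. The first such candidate is a mark.

The event just considered depends only on candidates in $[0,4L)$, so its translates by multiples of $4L$ are independent. For large $G$, the probability of no mark in $(-N,-n_{k-1}]$ is therefore at most $(4/5)^{\lfloor h/80\rfloor}<\epsilon$. By stationarity, the probability of a mark in $(-n_{k-1},0]$ is at most $n_{k-1}/G<\epsilon$. This proves (L3), with error at most $2\epsilon$.

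*Step 4: the arrays.* Let $k>1$. Call an array $w$ on $[0,N)$, extended by blanks, *typical for $x$* if
$$\Big|\sum_{i=0}^{n-1}\big(f(T^ix,S^iw)-\bar f(T^ix)\big)\Big|\le\epsilon n\qquad(f\in\mathcal F_{k-1},\ G\le n\le N).$$
Under $P_{k-1}^{[0,N)}(x)$, the summands are bounded and have bounded range of dependence. All but $O(1)$ of them have mean zero. Hoeffding's inequality, applied along arithmetic progressions, bounds the probability of being atypical by $O(Ne^{-cG})\le1/N$, uniformly in $x$.

Choose $x_\sigma\in K_\sigma$ depending only on the name of $\sigma$. Sample the arrays $w_\sigma$ independently from $P_{k-1}^{[0,N)}(x_\sigma)$ conditioned on being typical for $x_\sigma$. Property (L2) follows from the choice of $\eta$.

Under $\nu_k$, every segment has length at least $G$. By typicality and the choice of $\eta$, the sum of $f-\bar f$ along a segment of length $n$ is at most $3\epsilon n+O(1)$ in absolute value. A given time lies in no segment with probability at most $2\epsilon$. Since $\mu(\bar f)=\nu_{k-1}(f)$, we get
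$$|\nu_k(f)-\nu_{k-1}(f)|\le5\epsilon+O(1/G),$$
which gives (L4).

Finally, fix $J$, $E$ and $a$. By Hoeffding's inequality, the proportion in (L6) differs from its mean by more than $1/N$ with probability at most $2e^{-2N^2}$. These events are independent for different $a$. There are $e^{O(N)}$ patterns on $J$. So the probability that some $J$ and some nonempty $E$ have $|E|$ deviating names is at most
$$2^{kN}\sum_{m\ge1}\big(e^{O(N)}\,|A_k|\cdot2e^{-2N^2}\big)^m<1.$$
Fix a sample for which this does not happen. Conditioning on typicality changed probabilities by at most $1/N$. Together with (1), this gives (L6). ∎

## 4. The lifts

By diagonal enumeration during the construction, choose test functions $f_1,f_2,\dots$ with dense linear span in $C(X\times\Omega)$. We arrange that $f_i$ involves only rows at most $i$, and that the list includes the indicator of every event $\{y_{r,0}=\sigma\}$. For $i\le k$ put
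$$f_{i,k}(x)=\int f_i(x,\cdot)\,dP_k(x).$$

Once level $k$ is built, obtain $\mathcal F_k$ from $\mathcal F_{k-1}$ by adding:

- the indicator that row $k$ is blank on $(-N_k,0]$;
- the functions $f_i$, $|f_i-f_{i,k}|$ and $|\mathrm{Av}_n(f_i-f_{i,k})|$ for $i\le k$.

Here $n$ is so large that the last function has $\nu_k$-integral at most $2^{-k}$ for all $\mu$. Such an $n$ exists because, given $x$, the terms of the average are centred and have bounded range of dependence.

By (L4), the measures $\nu_k^\mu$ converge weakly, uniformly in $\mu$, to an invariant measure $\nu=\nu^\mu$ with first marginal $\mu$. The limit is continuous and affine in $\mu$, and
$$|\nu(f)-\nu_k(f)|\le2^{-k}\qquad(f\in\mathcal F_k).\tag{3}$$

We need a counting bound. Fix a level $q$. An array with rows below $q$ on a finite interval $I$ is *admissible for $x$* if it consists of initial parts of arrays $w_\sigma$, $\sigma\in\Lambda_q$, written on disjoint subintervals, with blanks elsewhere, subject to two conditions:

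- the left endpoints are more than $G_q$ apart and avoid the first $G_q$ positions of $I$;
- a piece of $w_\sigma$ starting at $m$ satisfies $T^mx\in K_\sigma$.

Admissibility is preserved by concatenation and by restriction to initial subintervals. By (L2) and induction, the rows below $q$ of $P_k^I(x)$ are almost surely admissible for $x$ when $k\ge q$. For $k>q$ and $\sigma\in\Lambda_k$, those of $w_\sigma$ are admissible for every $x\in K_\sigma$.

In each block of length $G_q$ at most one piece starts. It is specified by its position, symbol and length. So the number of arrays admissible for $x$ is at most
$$(1+G_qM_qN_q)^{|I|/G_q}\le\exp(2^{-q}|I|).\tag{4}$$

**Proof of C(1).** The condition that $y_{k,n}=\sigma$ implies $T^nx\in K_\sigma$ is closed. It holds almost surely for every $\nu_j$ by (L2), and hence for $\nu$. By (L3), (3) and Borel–Cantelli, almost surely row $k$ has a symbol in $(-N_k,0]$ for all large $k$. By (L1), that symbol and its position locate $x$ to within $2^{-k}$. This defines $\pi$. ∎

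**Proof of C(2).** Let $\mu$ be ergodic. The ergodic averages of $f_{i,k}$ converge to a constant. By (3), the limit of the ergodic averages of $f_i$ is within $2^{1-k}$ of that constant in $L^1(\nu)$. Since $k$ is arbitrary, $\nu$ is ergodic.

For $k\geq q$, under $\nu_k$ the rows below $q$ on $[0,n)$ are the restriction of an array admissible for $x$ on $[-n_q,n)$. This is a closed condition, so it also holds under $\nu$. By (4), these rows have relative entropy at most $2^{-q}$ over $X$. Let $q\to\infty$. ∎

**Proof of C(4).** Let $\mu\in\mathcal S$, and let $f_i$ be the indicator of $\{y_{r,0}=\sigma\}$. By (L5) and (3), $\nu(|f_i-f_{i,k}|)\le2^{1-k}$ for large $k$. So column $0$, and hence all of $y$, is almost surely a function of $x$. ∎

## 5. Positive entropy absorbs the randomness

Let $\mu$ be ergodic with positive entropy, and write $(X,\mu)=\mathbf Z\times\mathbf B$ as in Section 2. Thus there is a Borel map $b:X\to\{0,1\}$ such that $b_n=b\circ T^n$ is a nondegenerate i.i.d. process. This process is independent of the σ-algebra $\mathcal Z$ of $\mathbf Z$, and together they generate.

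Fix $r$. Let $\bar d_r$ be the $\bar d$-distance, relative to $\mathbf Z$, between the processes formed by the first $r$ rows.

**Proposition 5.1.** $\bar d_r(\nu_j,\nu)\to0$ as $j\to\infty$.

**Proof of C(3) from Proposition 5.1.** Each $\nu_j$ is a factor, over $X$, of the product of $\mu$ with an i.i.d. process. By (T1), its first $r$ rows are Bernoulli over $\mathbf Z$. By (T2), so are those of $\nu$. These processes increase with $r$, and they generate by C(1).

By C(2), the relative entropy of $\nu$ over $\mathbf Z$ is $h(\mathbf B)$. So (T3) gives $\nu\cong\mathbf Z\times\mathbf B'$ with $h(\mathbf B')=h(\mathbf B)$. Ornstein's theorem gives $\nu\cong\mu$. ∎

The rest of this section proves Proposition 5.1. We hide a small proportion of times, and use the entropy at those times to pay for coupling errors.

### 5.1. Parameters

Let $\epsilon$ be the reciprocal of an integer greater than $2$. Put $\beta_i=\mu(b=i)$ and
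$$c=-\log\max(\beta_0,\beta_1)>0,\qquad\theta=c\epsilon/2,\qquad\delta=\epsilon\theta.$$
Choose $q>r$ with $2^{-q}\le\delta$. Let $\alpha$ be the finite partition generated by the sets $K_\sigma$, $\sigma\in\Lambda_q$.

Since $\mathcal Z$ and $(b_n)$ generate, $H(\alpha_{[0,u)}\mid\mathcal Z,b_{[0,u)})=o(u)$. Choose an integer $t\ge N_q$ so that, for $u=t/\epsilon-t$,
$$H(\alpha_{[0,u)}\mid\mathcal Z,b_{[0,u)})\le\delta u.\tag{5}$$
Define the *hidden* and *visible* times by
$$U=[0,t)+(t/\epsilon)\mathbb Z,\qquad V=\{n:(n-N_q,n]\cap U=\emptyset\}.$$
The set $V$ has density at least $1-2\epsilon$.

For a finite interval $I$, let $C_I(x)$ be the $\alpha$-name of $x$ on $I\setminus U$. A *source* on $I$ is a Borel probability measure on $X$ under which $C_I$ is almost surely constant. It need not be invariant.

The *output* of an array on $I$ is its restriction to the first $r$ rows and the columns $I\cap V$. Write $d(O,O')$ for the number of columns in which two outputs differ. A piece of an admissible array that meets $V$ starts outside $U$. The count in (4) therefore gives:

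> For each value of $C_I$, the outputs of all arrays admissible for points with that value lie in one set $\mathcal O$ with $|\mathcal O|\le e^{\delta|I|}$. $\qquad(6)$

Choose nonempty compact sets $X_i\subset\{b=i\}$ for $i=0,1$. Let $e(x)=*$ on $X_0\cup X_1$ and $e(x)=b(x)$ elsewhere, and put $e_n=e\circ T^n$. If $\mu(X_0\cup X_1)$ is close enough to $1$, there is a strictly positive probability vector $\kappa$ on $\{*,0,1\}$ with $\int-\log\kappa_e\,d\mu\le\delta$. Put
$$\Sigma_I=(b_n,e_n)_{n\in I\cap U},\qquad\ell'_I=-\sum_{n\in I\cap U}\log\beta_{b_n},\qquad\ell''_I=-\sum_{n\in I\cap U}\log\kappa_{e_n},$$
and $\ell_I=\ell'_I+\ell''_I$. For any law of $x$, Gibbs' inequality gives
$$H(\Sigma_I)\le\mathbb E\ell_I,\qquad H\big((e_n)_{n\in I\cap U}\big)\le\mathbb E\ell''_I.\tag{7}$$
Also, pointwise,
$$\ell'_I\ge c|I\cap U|\ge2\theta|I|-ct.\tag{8}$$

Put $C_0=ct+8\theta+2\log2$. Take any $j\ge q$ so large that
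$$2^{-j}<\operatorname{dist}(X_0,X_1),\qquad(3+2C_0)2^{-j}\le\delta.$$

Define comparison kernels $Q_k^I$ for $k\ge j$. Put $Q_j^I=P_j^I$. For $k>j$, sample the level-$k$ marks and forget their symbols. Fill each segment $I'$ independently according to $Q_{k-1}^{I'}(x)$, and leave the rest blank. Thus $Q_k$ uses fresh randomness wherever $P_k$ uses a fixed array $w_\sigma$ of level above $j$. Its rows below $q$ are again admissible.

### 5.2. An inequality that tensorizes

Let $P,Q$ be kernels from $X$ to outputs on $I$, and let $\rho$ be a source. Say that $(P,Q)$ is *$s$-good for $\rho$* if there are random variables $x,O,O'$ such that:

- $x$ has law $\rho$, and the conditional law of $O'$ given $x$ is $Q(x)$;
- $O$ has law $\int P\,d\rho$;
- they satisfy
$$\theta\,\mathbb E\,d(O,O')+H(\Sigma_I(x)\mid O,O')\le\int\ell_I\,d\rho+s.\tag{9}$$

It is essential that nothing is required of the conditional law of $O$ given $x$.

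**Lemma 5.2.** *Let $I$ be a disjoint union of intervals $I_1,\dots,I_m$, and let $\rho$ be a source on $I$. Suppose that the pair $(P_i,Q_i)$ on $I_i$ is $s_i$-good for every probability measure $\rho'\ll\rho$. Then the pair of product kernels $(\prod P_i,\prod Q_i)$ is $\sum s_i$-good for $\rho$.*

**Proof.** We replace one factor at a time. The conditioning is modelled on the Csiszár–Körner sum identity [CK]. Abbreviate $\Sigma_{I_i}$ to $\Sigma_i$.

Start with $x^0\sim\rho$ and conditionally independent $O_i\sim P_i(x^0)$. These outputs are never changed. We construct $x^i$ and $O'_i$ so that $x^i\sim\rho$ and, given $x^i$, the variables
$$O'_1,\dots,O'_i,O_{i+1},\dots,O_m$$
are independent, with laws $Q_1(x^i),\dots,Q_i(x^i),P_{i+1}(x^i),\dots,P_m(x^i)$.

At step $i$, consider the finite-valued variable
$$W_i=\big(\Sigma_{<i}(x^{i-1}),\,O'_{<i},\,O_{>i}\big).$$
Let $\rho_w\ll\rho$ be the law of $x^{i-1}$ given $W_i=w$. Given $W_i=w$, the output $O_i$ has law $\int P_i\,d\rho_w$. We may therefore sample $(x^i,O'_i)$, given $(W_i,O_i)$, from an $s_i$-good coupling for $\rho_w$.

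Then $(x^i,W_i)$ has the same law as $(x^{i-1},W_i)$. Given this pair, $O'_i$ has law $Q_i(x^i)$. This continues the induction, and it also shows that $\Sigma_{<i}(x^i)=\Sigma_{<i}(x^{i-1})$ almost surely. Averaging (9) over $w$ gives
$$\theta\,\mathbb E\,d(O_i,O'_i)+H(\Sigma_i(x^i)\mid W_i,O_i,O'_i)\le\int\ell_{I_i}\,d\rho+s_i.\tag{10}$$

Put $x=x^m$, $O=(O_i)$ and $O'=(O'_i)$. Then $\Sigma_i(x)=\Sigma_i(x^i)$, and $(W_i,O_i,O_i')$ is a function of $(\Sigma_{<i}(x),O,O')$. By the chain rule,
$$H(\Sigma_I(x)\mid O,O')\le\sum_iH(\Sigma_i(x^i)\mid W_i,O_i,O'_i).$$
Summing (10) finishes the proof. ∎

**Lemma 5.3.** *For every $k\ge j$ and every finite interval $I$, the pair $(P_k^I,Q_k^I)$ is $\delta|I|$-good for every source.*

**Proof.** We prove by induction that it is $s_k|I|$-good, where
$$s_j=0,\qquad s_k=s_{k-1}+(3+2C_0)2^{-k}.$$
By the choice of $j$, all $s_k$ are at most $\delta$. For $k=j$, take $O=O'$ and use (7). Now let $k>j$.

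*One segment.* Let $I$ start at $m$ and have length at most $N_k$. Let $\widehat P(x)$ be the law of the output obtained by writing $w_\sigma$ on $I$, where $\sigma$ is chosen with probability proportional to $p_\sigma(T^mx)$. We claim that, for every source $\rho$ on which this is defined, $(\widehat P,Q_{k-1}^I)$ is $s$-good with
$$s=s_{k-1}|I|+2^{1-k}G_k+C_0.\tag{11}$$

Sample $x\sim\rho$ and then $\sigma$, and let $\mathcal O$ be as in (6). Call a name *heavy* if it is special or if its probability exceeds $1/(N_k|\mathcal O|)$. Otherwise call it *light*. There are at most $|\Lambda_k^*|+N_k|\mathcal O|$ heavy names. By (L1) and (L6), the logarithm of this number is at most $\delta|I|+2^{1-k}G_k$. We build a coupling separately on each of the two events, omitting an event of probability zero.

Condition first on a heavy name. Let $O$ be the actual output, and sample $O'$ from $Q_{k-1}^I(x)$. By (L1) and the choice of $j$, no set $T^iK_\sigma$ with $0\le i<N_k$ meets both $X_0$ and $X_1$. So the name and $(e_n)_{n\in I\cap U}$ together determine $\Sigma_I$. By (7), (8) and $\delta\le\theta$, the left side of (9) is at most
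$$\theta|I|+\delta|I|+2^{1-k}G_k+\mathbb E\ell''_I\ \le\ \mathbb E\ell_I+ct+2^{1-k}G_k.$$

Now condition on a light name. Let $\lambda$ be the probability of this event, and let $\rho'$ be the conditional law of $x$. Given $x$ and the name, the second coordinate of $\sigma$ is uniform. For any $E\subset\mathcal O$, the light names that are exceptional in (L6) have total probability at most $1/N_k$. Hence
$$\lambda\,\Big\|\operatorname{law}(O\mid\text{light})-\int P_{k-1}^I\,d\rho'\Big\|_{\rm TV}\le\frac4{N_k},$$
where both measures are regarded as laws of outputs.

Take the coupling $(x,O^*,O')$ given by the induction hypothesis for $\rho'$. Adjoin $O$, with its conditional law, so that $\lambda\,\mathbb P(O\ne O^*)\le4/N_k$. Replacing $O^*$ by $O$ increases the left side of (9) by at most
$$\theta|I|\,\mathbb P(O\ne O^*)+H(O^*\mid O)\le(\theta+\delta)|I|\,\mathbb P(O\ne O^*)+\log2,$$
by Fano's inequality and (6). After multiplication by $\lambda$, this is at most $8\theta+\log2$.

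Mix the heavy and light couplings with their probabilities. Forgetting which one was used increases the conditional entropy by at most $\log2$. This proves (11).

*A general interval.* Condition on the set of level-$k$ marks, whose joint law with $x$ is the same for $P_k^I$ and $Q_k^I$. The conditional law of $x$ is again a source. Both kernels become products over the segments and the gaps between them.

On a gap both outputs are blank, so the pair is $0$-good by (7). On a segment we use (11). Apply Lemma 5.2, noting that there are at most $|I|/G_k$ segments. Then mix over the sets of marks. This costs at most their entropy, which is at most $2^{-k}|I|$ by (L1). The total is at most
$$\big(s_{k-1}+3\cdot2^{-k}+C_0/G_k\big)|I|\le s_k|I|,$$
since (L1) implies $1/G_k\le2^{1-k}$. ∎

### 5.3. Proof of Proposition 5.1

Let $k\ge j$ and $I=[0,n)$, where $n$ is a multiple of $t/\epsilon$.

*Comparing $P_k^I$ with $Q_k^I$.* Apply Lemma 5.3 to the conditional measures $\rho$ of $\mu$ given $(\mathcal Z,C_I)$. Let $D(\rho)$ be the least expected value of $d$ over couplings of the two output laws. By (6), conditioning on $(O,O')$ lowers entropy by at most $2\delta n$. So (9) gives
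$$\theta D(\rho)\le\int\ell_I\,d\rho-H_\rho(\Sigma_I)+3\delta n.$$
We have $\int\ell_I\,d\mu\le\epsilon n\,h(\mathbf B)+\delta n$. By independence and (5),
$$H(\Sigma_I\mid\mathcal Z,C_I)\ge H(b_{I\cap U}\mid\mathcal Z,b_{I\setminus U})-H(C_I\mid\mathcal Z,b_{I\setminus U})\ge\epsilon n\,h(\mathbf B)-\delta n.$$
Integrating, we obtain $\mathbb E D(\rho)\le5\delta n/\theta=5\epsilon n$. At most $2\epsilon n$ columns are not visible. So the first $r$ rows of $P_k^I$ and $Q_k^I$ can be coupled over $\mathbf Z$ with at most $7\epsilon n$ expected disagreements.

*Comparing $Q_k^I$ with $P_j$.* Given $x\sim\mu$, sample independent candidate sequences on $\mathbb Z$ at all levels $j,\dots,k$. Use their restrictions to run $Q_k^I$, and use the level-$j$ sequence to run $P_j$.

Let $n_k\le m<n$. Suppose that, for each $j<i\le k$, the window $(m-n_{i-1},m]$ lies in a single segment of the level-$i$ procedure on $\mathbb Z$. By downward induction on $i$, the interval containing $m$ on which $Q_k^I$ runs level $i$ contains $(m-n_i,m]$. At $i=j$, this shows that the two arrays agree in column $m$. By (L3), the supposition fails with probability at most $2^{-j}$.

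*Conclusion.* The arrays $P_k^I$ and $P_k$ can be coupled to agree on all but the first $n_k$ columns of $I$. Composing the three couplings gives a coupling over $\mathbf Z$ of the $n$-blocks of $\nu_k$ and $\nu_j$, in the first $r$ rows, with at most
$$(7\epsilon+2^{-j})n+2n_k$$
expected disagreements. Extend it to the whole processes, average over the shifts in $[0,n)$, and take a limit as $n\to\infty$. This gives
$$\bar d_r(\nu_k,\nu_j)\le7\epsilon+2^{-j}\qquad(k\ge j).$$

All the $\nu_k$ have first marginal $\mu$, so the joint law of $\mathbf Z$ and the array converges as $k\to\infty$. Taking a limit of joinings gives the same bound for $\bar d_r(\nu,\nu_j)$. It holds for all large $j$, and $\epsilon$ is arbitrarily small. This proves Proposition 5.1, and with it Theorem C. ∎

## 6. Proofs of Theorems A and B

**Lemma 6.1.** *A σ-compact set $\mathcal S$ of ergodic measures is small if (a) it is zero-dimensional, or (b) $X$ has an infinite minimal factor.*

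Part (b) is a relative form of the theorem of Elliott and Niu [EN].

**Proof.** For compact $F\subset\mathcal S$ and $\epsilon>0$, the set
$$\{f\in C(X):\sup_{\mu\in F}\mu(f=0)<\epsilon\}$$
is open, by upper semicontinuity and compactness. Suppose all these sets are dense. Then Baire's theorem gives a dense set of functions $f$ whose zero sets are null for all of $\mathcal S$, and the sets $\{f>0\}$ form the required base.

It therefore suffices, given $f$, to find a continuous $\tau:X\to[0,\epsilon]$ with $\mu(f=\tau)<\epsilon$ for all $\mu\in F$. We use that, for $g\in C(X)$,
$$\sup_{\mu\in F}\|\mathrm{Av}_{2^i}g-\mu(g)\|_{L^1(\mu)}\to0.\tag{12}$$
This follows from Dini's theorem, since the norms are continuous in $\mu$ and decrease to zero.

(a) For each $\mu$, all but countably many level sets of $f$ are null. Since $F$ is compact and zero-dimensional, there are a locally constant $t:F\to[0,\epsilon]$ and $\eta>0$ with
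$$\mu(|f-t(\mu)|\le\eta)<\epsilon/2\qquad(\mu\in F).$$
The functions $\mu\mapsto\mu(g)$ are dense in $C(F)$, by the Hahn–Banach theorem and uniqueness of the ergodic decomposition. By (12), there is thus a continuous $\tau$ with $\|\tau-t(\mu)\|_{L^1(\mu)}<\eta\epsilon/2$ on $F$. Truncate it to $[0,\epsilon]$. Markov's inequality gives $\mu(f=\tau)<\epsilon$.

(b) By Lindenstrauss's Rokhlin lemma [L, Lemma 3.3], there are continuous functions $u_n:X\to\mathbb R$ with $\mu(u_n\circ T\ne u_n+1)\le n^{-2}$ for all invariant $\mu$. Put $\tau_n=\epsilon\operatorname{dist}(u_n/n,\mathbb Z)$. Uniformly in $\mu$, we have $\|\tau_n\circ T-\tau_n\|_{L^1(\mu)}\to0$, and the law of $\tau_n$ tends to the uniform law $\omega$ on $[0,\epsilon/2]$.

For continuous $g$ and $v$, we may therefore replace $g$ in $\int g\,v(\tau_n)\,d\mu$ by any fixed ergodic average of $g$, with an error tending to zero. By (12), this integral tends to $\mu(g)\omega(v)$ uniformly on $F$. So the law of $(x,\tau_n(x))$ tends to $\mu\otimes\omega$ uniformly on $F$.

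Take a continuous $\zeta:\mathbb R\to[0,1]$ with $\zeta(0)=1$ and $\int\zeta<\epsilon^2/4$. For large $n$ and all $\mu\in F$,
$$\mu(f=\tau_n)\le\int\zeta(f-\tau_n)\,d\mu<\epsilon.\qquad∎$$

**Proof of Theorems A and B.** Apply Theorem C, and let $\varphi(\mu)$ be the second marginal of $\nu^\mu$. By C(1), $\varphi(\mu)\cong\nu^\mu$ and $\pi_*\varphi(\mu)=\mu$. So $\varphi$ is an affine homeomorphism onto its image. The extreme points of the image are ergodic by C(2), and aperiodic because they extend aperiodic measures. By the realization theorem, we may replace the image by $M(Y)$ for a Cantor minimal system $Y$.

For Theorem B, take $\mathcal S=E_0(X)$, which is small by Lemma 6.1. Then C(3) and C(4) cover all ergodic measures.

For Theorem A, take $\mathcal S$ countable and dense in $E_0(X)$. The projection from $\nu^\mu$ to $\mu$ is an isomorphism exactly when
$$\inf_{g\in C(X)}\nu^\mu(|f_i-g|)=0\quad\text{for all }i.$$
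This is a $G_\delta$ condition on $\mu$, and it holds on $\mathcal S$. The other assertions follow from C(2) and C(3). ∎

The same proof applies to faces. In any system, with or without periodic points, a closed face all of whose ergodic measures have positive entropy is realized by a Cantor minimal system.

## 7. Sharpness of Theorem C

**Proposition 7.1.** *There is an aperiodic system for which no continuous affine lift to a zero-dimensional system as in C(1) satisfies $\nu^\mu\cong\mu$ for all ergodic $\mu$.*

**Proof.** Let $X$ be the aperiodic isometry of Dranishnikov and Levin [DL]. It fails the SBP; see [M]. Suppose such a lift exists.

Every ergodic $\mu$ has discrete spectrum. An extension of $\mu$ that is isomorphic to $\mu$ has discrete spectrum with the same eigenvalues, so it is trivial. Hence $x$ and $y$ determine each other under $\nu^\mu$. By ergodic decomposition this holds for every invariant $\mu$.

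Let $f\in C(X)$. For each $\mu$, the infimum of $\int|f(x)-v(y)|^2d\nu^\mu$ over locally constant $v$ is zero. This expression is convex in $v$, and continuous and affine in $\mu$. By the minimax theorem, a single $v$ makes it small for all $\mu$. After a small perturbation, $v$ omits the value $0$.

In the same way, $v$ can be approximated arbitrarily well in $L^2(\nu^\mu)$, uniformly in $\mu$, by some $g\in C(X)$. Thus both $\sup_\mu\|f-g\|_{L^2(\mu)}$ and $\sup_\mu\mu(g=0)$ can be made arbitrarily small. By [EN], this approximation property is equivalent to the SBP, a contradiction. ∎

A positive answer to (∗) at the remaining zero-entropy measures would therefore require models that do not come from continuous lifts.
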